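\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Nearly Perfect Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curator observes $W$ and releases $U$, aiming to maximize the information $I(Y;U)$ about useful data $Y$ while leaking at most $I(X;U)\le\epsilon$ about private data $X$. For finite alphabets, Rassouli and G\"und\"uz solved the case $\epsilon=0$ by a linear program, and gave a sufficient condition for the trade-off to have infinite slope there. We extend their solution to small $\epsilon>0$, for every joint distribution of $(X,Y,W)$. The gain over perfect privacy is asymptotic to $C\epsilon^{1/2}$, $C\epsilon^{3/4}$ or $C\epsilon$. The linear program decides which case occurs, and we determine $C$ in each case. In particular, we obtain a necessary and sufficient condition for the slope to be finite, and its value when it is. A convex program gives the whole trade-off to within $O(\epsilon)$. All three exponents occur in the \textit{output perturbation} model. In the \textit{full data observation} model, the trade-off either is a straight line or obeys the square-root law. Finally, we disprove a conjecture of Rassouli and G\"und\"uz on Gaussian pairs with a finite release alphabet.
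\end{abstract}

\section{Introduction}
Data that are worth sharing are usually correlated with data that should stay secret. The strongest protection, called \textit{perfect privacy}, is to release a variable that is independent of the secret. Since this can be costly, it is natural to ask how much is gained by relaxing it slightly.

Suppose that Alice holds an observation $W$. She wants Bob to learn about a \textit{useful} variable $Y$, but not about a \textit{private} variable $X$. She passes $W$ through a \textit{privacy-preserving mapping} and sends him the output $U$. Her utility is $I(Y;U)$ and her leakage is $I(X;U)$. We study the largest utility at leakage $\epsilon$ as $\epsilon\to0$.

For $W=Y$, this trade-off is the \textit{privacy funnel} of \cite{Makhdoumi}, studied further in \cite{Calmon,Asoodeh}. When perfect privacy allows no utility, its slope at the origin is the supremum of a ratio of relative entropies \cite{Calmon}. The work closest to ours is that of Rassouli and G\"und\"uz \cite{RG}. Their Theorem 1 reduces the case $\epsilon=0$ to a linear program (LP) over the extreme points of a polytope, and bounds the size of the release alphabet. Their Theorem 8 bounds the slope at the origin from below. Their Theorem 9 gives a sufficient condition for this slope to be infinite, by a perturbation whose gain is of first order and whose leakage is of second order.

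Later, Zamani, Oechtering and Skoglund \cite{ZOS1} perturbed the extreme points to approximate the trade-off under a per-letter $\ell_1$ constraint, assuming that all extreme points are non-degenerate. For the mutual information constraint, bounds and achievable schemes appear in \cite{ZOS2,RG23}. Coban, Shkel and Telatar \cite{CST} characterize the pairs for which perfect privacy allows the utility $H(Y|X)$, and Bruno and Vaccaro \cite{BV} show that the privacy funnel is NP-hard. To our knowledge, the order of growth of the trade-off at a general perfect privacy point has not been determined before. Our contributions are as follows.

\subsection{General observation model - Section \ref{S-gen}}
\begin{itemize}
\item For every finite triple $(X,Y,W)$, we show that the exponent of the gain over perfect privacy is $\frac12$, $\frac34$ or $1$, and we find the leading constant. No non-degeneracy is assumed.
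\item We extend the LP of \cite[Theorem 1]{RG} to a convex program that is exact at $\epsilon=0$ and has error $O(\epsilon)$. When the LP has a unique solution, the upper bounds of that theorem on the alphabet and support sizes persist at this accuracy.
\end{itemize}
\subsection{The two standard models - Sections \ref{S-out} and \ref{S-full}}
\begin{itemize}
\item For $W=Y$, a one-parameter family exhibits all three exponents. It also shows that the condition of \cite[Theorem 9]{RG} is not necessary. For binary $X$, the exponent can be read off $\mathbf P_{X|Y}$.
\item For $W=(X,Y)$, the square-root law holds unless perfect privacy already allows the utility $H(Y|X)$.
\item We disprove \cite[Conjecture 1]{RG}.
\end{itemize}

\textbf{Notations.} Logarithms are natural. Vectors are identified with functions on an alphabet, inequalities between them are entrywise, and $0\cdot\infty=0$. The simplex of probability mass functions (pmfs) on $\mathcal W$ is $\mathcal P(\mathcal W)$, and $\nul(\cdot)$ is the nullity of a matrix. We write $D(q\|\omega)=\sum q\log(q/\omega)$ even when $\omega$ does not sum to one. A function $\lambda$ on $\mathcal X$ is \textit{centered} if $\E\lambda(X)=0$, and $\|\lambda\|^2\triangleq\E\lambda(X)^2$. The constants denoted by $K$, which may change from line to line, and those in $O(\cdot)$ may depend on $p_{X,Y,W}$ but not on $\epsilon$.

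\section{System model and preliminaries}
Unless stated otherwise, all alphabets are finite, the marginals of $X,Y,W$ are positive, and $X$ is not independent of $W$. Define
\begin{equation*}
F_\epsilon\triangleq\max_{\substack{p_{U|W}:\ (X,Y)-W-U\\ I(X;U)\le\epsilon}}I(Y;U).
\end{equation*}
By the support lemma \cite{EK}, the maximum is attained with a finite $\mathcal U$. As in \cite{RG}, we write $g_\epsilon$ for $F_\epsilon$ in the output perturbation model $W=Y$, and $G_\epsilon$ in the full data observation model $W=(X,Y)$.

Let $p\triangleq p_W$, $r\triangleq p_X$, $\A\triangleq\mathbf P_{X|W}$, $\B\triangleq\mathbf P_{Y|W}$, and $\ell(q)\triangleq D(\A q\|r)$. A mapping is described by its random posterior $Q\triangleq p_{W|U}(\cdot|U)$, which is constrained only by $\E Q=p$. We have $I(X;U)=\E\ell(Q)$ and $H(Y|U)=\E H(\B Q)$.

Perfect privacy means that $Q$ lies in the polytope $\mathbb S\triangleq\{q\ge0\mid\A q=r\}$. Let $\cE$ be its set of extreme points. By the concavity of entropy, as in \cite[Theorem 1 and Remark 2]{RG}, we have $F_0=H(Y)-H_0$, where
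\begin{align}
H_0&\triangleq\min\Big\{\sum_{v\in\cE}\mu(v)H(\B v)\ \Big|\ \mu\ge0,\ \sum_{v\in\cE}\mu(v)v=p\Big\}\label{LP}\\
&=\max\Big\{\ip ap\ \Big|\ a\in\mathbb R^{\mathcal W},\ \ip av\le H(\B v)\ \ \forall v\in\cE\Big\},\label{DLP}
\end{align}
the second line being LP duality. Let $\cM$ and $\cD$ be the sets of optimal solutions of (\ref{LP}) and (\ref{DLP}). Call $v\in\cE$ \textit{optimal} if $\mu(v)>0$ for some $\mu\in\cM$, and let $\cE^*$ be the set of optimal extreme points. Since $p>0$, their supports cover $\mathcal W$.

For $a\in\mathbb R^{\mathcal W}$, define the convex function $\Delta_a(q)\triangleq\ip aq-H(\B q)$. For every mapping,
\begin{equation}\label{gain}
I(Y;U)-F_0=\E\Delta_a(Q)\qquad\text{whenever }\ip ap=H_0 .
\end{equation}
If $a\in\cD$, then $\Delta_a\le0$ on $\mathbb S$, with equality on $\cE^*$ by complementary slackness.

To each $v\in\cE$ we attach the log-loss of predicting $Y$ by $\B v$, namely
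\begin{equation*}
h_v(w)\triangleq-\sum_yp_{Y|W}(y|w)\log(\B v)(y)\in[0,\infty].
\end{equation*}
It is finite on $\supp v$, and
\begin{equation}\label{logloss}
\ip{h_v}q=H(\B q)+D(\B q\|\B v)\ge H(\B q),\qquad\ip{h_v}v=H(\B v).
\end{equation}

\begin{lemma}\label{Lmult}
For every $a\in\cD$ and $v\in\cE$, there is a centered $\lambda$ with $a\le h_v+\A^T\lambda$.
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app1}.
\end{proof}

\section{General observation model}\label{S-gen}
The three regimes are told apart by a single vector.

\begin{definition}
Let $a^*(w)\triangleq\min_{v\in\cE^*}h_v(w)$, which is finite. When $a^*\in\cD$, let $\cC\triangleq\{v\in\cE\mid\Delta_{a^*}(v)=0\}$, and for $v\in\cC$ let
\begin{equation}\label{sigma}
\sigma_v^2\triangleq\min\big\{\|\lambda\|^2\ \big|\ \lambda\text{ centered},\ a^*\le h_v+\A^T\lambda\big\}.
\end{equation}
\end{definition}
Thus $\sigma_v=0$ if and only if $a^*\le h_v$. If $a^*\in\cD$ and $v\in\cE^*$, then $a^*\le h_v$ and $\ip{a^*}v=\ip{h_v}v$. Hence, when $a^*\in\cD$,
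\begin{equation}\label{flat}
v\in\cC,\qquad\sigma_v=0,\qquad a^*=h_v\text{ on }\supp v,\qquad\forall v\in\cE^*.
\end{equation}

Two of the leading constants are values of the following convex program, whose variables are $z\in\mathbb R^{\mathcal W}$ and centered functions $\lambda_v$, $v\in\cE^*$:
\begin{equation}\label{QP}
\begin{aligned}
\text{minimize}\quad&\max_{\mu\in\cM}\sum_{v\in\cE^*}\mu(v)\|\lambda_v\|^2\\
\text{subject to}\quad&\ip zp=e,\qquad\ip zv\le\gamma_v\ \ (v\in\cE),\qquad z\le c_v+\A^T\lambda_v\ \ (v\in\cE^*).
\end{aligned}
\end{equation}
A constraint whose right-hand side is $+\infty$ is void.

\begin{definition}
Let $V_1$ be the value of (\ref{QP}) for $e=H_0$, $\gamma_v=H(\B v)$ and $c_v=h_v$. When $a^*\in\cD$, let $V_2$ be its value for
\begin{equation*}
e=0,\qquad
\gamma_v=\begin{cases}-\sigma_v^2,&v\in\cC,\\+\infty,&\text{otherwise},\end{cases}\qquad
c_v(w)=\begin{cases}0,&h_v(w)=a^*(w),\\+\infty,&\text{otherwise},\end{cases}
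\end{equation*}
and let $L\triangleq\sup\{\Delta_{a^*}(q)/\ell(q)\mid q\in\mathcal P(\mathcal W)\setminus\mathbb S\}$.
\end{definition}

\begin{theorem}\label{main}
Exactly one of the following cases holds, where the expansions are for $\epsilon\to0$.
\begin{enumerate}
\item[(i)] $a^*\notin\cD$. Then $0<V_1<\infty$ and
\[F_\epsilon=F_0+\sqrt{2V_1\epsilon}+O(\epsilon).\]
\item[(ii)] $a^*\in\cD$, and $\sigma_v>0$ for some $v\in\cC$. Then $0<V_2<\infty$ and
\[F_\epsilon=F_0+\Big(\frac{32}{27}V_2\Big)^{1/4}\epsilon^{3/4}+O(\epsilon).\]
\item[(iii)] $a^*\in\cD$, and $\sigma_v=0$ for all $v\in\cC$. Then $0\le L<\infty$, the bound $F_\epsilon\le F_0+L\epsilon$ holds for all $\epsilon\ge0$, and
\[F_\epsilon=F_0+L\epsilon+o(\epsilon).\]
\end{enumerate}
In particular, the slope at the origin is finite if and only if case (iii) holds.
\end{theorem}

In case (i), a perturbation of size $s$ gains order $s$ and leaks order $s^2$. A square root of twice a variance arises for the same reason in sensitivity analysis over relative entropy balls \cite{Lam}. In case (ii), no such perturbation exists, but there is an unused extreme point that costs nothing to first order. Releasing it with probability $s$, with its posterior tilted by $\zeta$, gains order $s\zeta$ and leaks order $s\zeta^2$. The other outputs must make room for it, which leaks order $s^2$. The best balance is $s\asymp\epsilon^{1/2}$ and $\zeta\asymp\epsilon^{1/4}$.

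The proof needs four more lemmas, which are proved in Appendices \ref{app2}--\ref{app5}.

\begin{lemma}\label{Lanchor}
There is a constant $K_0$ such that every $q\in\mathcal P(\mathcal W)$ is a finite convex combination of pmfs $q'$, each of which satisfies $\A q'=\A q$ and
\begin{equation}\label{anchor}
\|q'-v\|_1^2\le K_0\,\ell(q')\qquad\text{for some }v\in\cE .
\end{equation}
\end{lemma}
When (\ref{anchor}) holds, we say that $q'$ is \textit{anchored} at $v$.

\begin{lemma}\label{Lupper}
For every $R>0$ there is a constant $K$ with the following property. Let $q$ be anchored at $v$, let $\lambda$ be centered, and suppose that $a\le h_v+\A^T\lambda$ and $\|a\|_\infty,\|\lambda\|_\infty\le R$. Then, for all $\beta\ge R$,
\begin{equation*}
\Delta_a(q)\le(\beta+K)\ell(q)+\frac{\|\lambda\|^2}{2\beta}+\frac{\|\lambda\|_\infty^3}{\beta^2}.
\end{equation*}
\end{lemma}

\begin{lemma}\label{Llabel}
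For every $\epsilon$, there is a mapping achieving $F_\epsilon$ in which each posterior is anchored at an extreme point, called its label. The pmf $\nu$ of the label satisfies $\|\nu-\mu\|_1=O(\sqrt\epsilon)$ for some $\mu\in\cM$, which may depend on $\epsilon$.
\end{lemma}

\begin{lemma}\label{LKKT}
Suppose that (\ref{QP}) is feasible, with value $V$. Then it has a minimizer $(z,\lambda)$, and there are $\mu\in\cM$, $t\in\mathbb R$, numbers $\kappa_v\ge0$ and non-negative vectors $n_v\in\mathbb R^{\mathcal W}$, $v\in\cE$, such that $\sum_v\mu(v)\|\lambda_v\|^2=V$ and
\begin{align}
\sum_v(n_v+\kappa_vv)&=tp,\label{k1}\\
(\A n_v)(x)&=r(x)\big(\|n_v\|_1+\mu(v)\lambda_v(x)\big),\qquad v\in\cE^*,\label{k2}\\
\sum_{v\in\cE^*}\ip{c_v}{n_v}+\sum_v\kappa_v\gamma_v&=te-V.\label{k3}
\end{align}
Moreover, $n_v=0$ for $v\notin\cE^*$, $n_v(w)=0$ if $c_v(w)=\infty$, and $\kappa_v=0$ unless $\ip zv=\gamma_v$.
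\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The three cases are exhaustive and mutually exclusive. In the achievability parts of (i) and (ii), we specify a joint pmf of $(W,U)$ with $\mathcal U=\cE$, and use
\begin{equation}\label{ach}
I(Y;U)\ge H(Y)-\E h_U(W),
\end{equation}
which follows from (\ref{logloss}). We also use the expansion
\begin{equation}\label{taylor}
D\big(r(1+\xi)\,\|\,r\big)=\tfrac12\|\xi\|^2+O(\|\xi\|_\infty^3),\qquad\xi\text{ centered}.
\end{equation}

\subsection{Case (i)}
\textit{The constant.} The program for $V_1$ is feasible by Lemma \ref{Lmult}. Let $(z,\lambda)$ be a minimizer, and note that $z\in\cD$. Suppose that $V_1=0$. Then $\lambda_v=0$ for all $v\in\cE^*$, so $z\le a^*$. On the other hand, for $\mu\in\cM$,
\[\ip{a^*}p=\sum_v\mu(v)\ip{a^*}v\le\sum_v\mu(v)\ip{h_v}v=H_0=\ip zp .\]
As $p>0$, this forces $a^*=z\in\cD$, a contradiction. Hence $V_1>0$.

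\textit{Converse.} For $v\notin\cE^*$, choose $\lambda_v$ by Lemma \ref{Lmult} with $a=z$. For the mapping of Lemma \ref{Llabel}, we have $\sum_v\nu(v)\|\lambda_v\|^2\le V_1+O(\sqrt\epsilon)$. By (\ref{gain}) and Lemma \ref{Lupper}, for large $\beta$,
\[F_\epsilon-F_0\le(\beta+K)\epsilon+\frac{V_1+O(\sqrt\epsilon)}{2\beta}+O(\beta^{-2}).\]
The choice $\beta=\sqrt{V_1/(2\epsilon)}$ gives the upper bound.

\textit{Achievability.} With the quantities of Lemma \ref{LKKT}, define
\begin{equation}\label{Ps}
P_s(\cdot,v)\triangleq(1-st)\mu(v)v+sn_v+s\kappa_vv,\qquad v\in\cE .
\end{equation}
For small $s>0$, this is a joint pmf of $(W,U)$, and its $W$-marginal is $p$ by (\ref{k1}). By (\ref{k3}),
\[\E h_U(W)=(1-st)H_0+s(tH_0-V_1)=H_0-sV_1 .\]
By (\ref{k2}), an output with $\mu(v)=0$ leaves the distribution of $X$ unchanged. An output with $\mu(v)>0$ has probability $\mu(v)+O(s)$ and changes it to $r(1+s\lambda_v+O(s^2))$. Hence $I(X;U)=\frac12V_1s^2+O(s^3)$ by (\ref{taylor}). We may therefore take $s=\sqrt{2\epsilon/V_1}-O(\epsilon)$, and (\ref{ach}) gives the lower bound.

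\subsection{Case (ii)}
\textit{The constant.} By strict complementarity for linear programs \cite{GT}, there is an $a'\in\cD$ with $\Delta_{a'}(v)<0$ for all $v\notin\cE^*$. Let $\lambda'_v$ be given by Lemma \ref{Lmult} for $a'$. For $v\in\cC$, we have $\ip{a'-a^*}v=\Delta_{a'}(v)$. Where $h_v=a^*$, we have $a'-a^*\le\A^T\lambda'_v$. Together with (\ref{flat}), this shows that a large multiple of $(a'-a^*,\lambda')$ is feasible, so $V_2<\infty$.

Let $(z,\lambda)$ be a minimizer. If $V_2=0$, then $\lambda_v=0$ for all $v\in\cE^*$. By (\ref{flat}), $z\le0$ on the support of every $v\in\cE^*$, and hence everywhere. Since $\ip zp=0$, we get $z=0$. This violates the constraint $\ip zv\le-\sigma_v^2$ at a point with $\sigma_v>0$. Hence $V_2>0$.

For $v\in\cC\setminus\cE^*$, let $\eta_v$ attain the minimum in (\ref{sigma}).

\textit{Converse.} Let $a\triangleq a^*+z/(2\beta)$ with $\beta$ large, so that $\ip ap=H_0$. We bound $\Delta_a(q)$ for $q$ anchored at $v$, distinguishing three kinds of labels.

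If $v\in\cE^*$, then $a\le h_v+\A^T\lambda_v/(2\beta)$. Indeed, where $h_v=a^*$ this is a constraint of (\ref{QP}), and where $h_v>a^*$ it holds because $\beta$ is large. Lemma \ref{Lupper} gives
\[\Delta_a(q)\le(\beta+K)\ell(q)+\frac{\|\lambda_v\|^2}{8\beta^3}+O(\beta^{-5}).\]

If $v\in\cC\setminus\cE^*$, apply Lemma \ref{Lupper} to $(a^*,\eta_v)$, and use $\ip zv\le-\sigma_v^2$ and (\ref{anchor}):
\begin{align*}
\Delta_a(q)&=\Delta_{a^*}(q)+\frac{\ip zv+\ip z{q-v}}{2\beta}\\
&\le(\beta+K)\ell(q)+\frac{\sigma_v^2}{2\beta}+O(\beta^{-2})-\frac{\sigma_v^2}{2\beta}+\frac{\|z\|_\infty\sqrt{K_0\ell(q)}}{2\beta}\\
&\le(\beta+K+1)\ell(q)+O(\beta^{-2}).
\end{align*}

If $v\notin\cC$, then $\Delta_{a^*}(v)<0$, so $\Delta_a<0$ on a fixed neighborhood of $v$ for all large $\beta$. Outside this neighborhood, $\Delta_a(q)$ is bounded, and $\ell(q)$ is bounded away from zero by (\ref{anchor}). Hence
\begin{equation}\label{far}
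\Delta_a(q)\le K\ell(q).
\end{equation}

For the mapping of Lemma \ref{Llabel}, we have $\nu(\cE\setminus\cE^*)=O(\sqrt\epsilon)$ and $\sum_{v\in\cE^*}\nu(v)\|\lambda_v\|^2\le V_2+O(\sqrt\epsilon)$. Averaging the three bounds and using (\ref{gain}), we obtain
\[F_\epsilon-F_0\le(\beta+K)\epsilon+\frac{V_2+O(\sqrt\epsilon)}{8\beta^3}+O(\beta^{-5})+O(\sqrt\epsilon\,\beta^{-2}).\]
For $\beta=(3V_2/(8\epsilon))^{1/4}$, the right-hand side is $\frac43\beta\epsilon+O(\epsilon)$, and $\frac43\beta\epsilon=(\frac{32}{27}V_2\epsilon^3)^{1/4}$.

\textit{Achievability.} Fix $v\in\cC\setminus\cE^*$. The Karush--Kuhn--Tucker (KKT) conditions for (\ref{sigma}) provide a vector $m_v\ge0$, supported where $a^*=h_v+\A^T\eta_v$, such that $\A m_v=r(\|m_v\|_1+\eta_v)$. Consequently, $\ip{h_v-a^*}{m_v}=-\ip{\eta_v}{\A m_v}=-\sigma_v^2$. For small $\zeta>0$, the pmf $q_v\triangleq(1-\zeta\|m_v\|_1)v+\zeta m_v$ thus satisfies
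\begin{equation}\label{qv}
\A q_v=r(1+\zeta\eta_v),\qquad\ip{h_v-a^*}{q_v}=-\zeta\sigma_v^2,
\end{equation}
where we used $\ip{h_v-a^*}v=0$.

Apply Lemma \ref{LKKT} to the program for $V_2$. Then $\kappa$ is supported on $\cC$, each $n_v$ is supported where $h_v=a^*$, and (\ref{k3}) reads $\sum_v\kappa_v\sigma_v^2=V_2$. Set $\zeta\triangleq\sqrt{2s}$, and modify the pmf (\ref{Ps}) in two steps.

First, for each $v\in\cC\setminus\cE^*$, replace $s\kappa_vv$ by $s\kappa_vq_v$. This changes the $W$-marginal by $O(s^{3/2})$. Second, for each $w$, fix a point $v$ with $\mu(v)v(w)>0$, and adjust the entry $(w,v)$ so that the marginal is again $p(w)$. For small $s$, all entries remain non-negative.

Whenever $U\in\cE^*$, we have $h_U(W)=a^*(W)$ almost surely. Hence, by (\ref{qv}),
\[\E h_U(W)=\ip{a^*}p-s\zeta\sum_v\kappa_v\sigma_v^2=H_0-\sqrt2\,s^{3/2}V_2 .\]
By (\ref{k2}) and (\ref{taylor}), the outputs in $\cE^*$ contribute $\frac12V_2s^2+O(s^{5/2})$ to the leakage. By (\ref{qv}), the others contribute
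\[\sum_vs\kappa_v\big(\tfrac12\zeta^2\sigma_v^2+O(\zeta^3)\big)=V_2s^2+O(s^{5/2}).\]
We may therefore take $s=\sqrt{2\epsilon/(3V_2)}\,(1-O(\epsilon^{1/4}))$. Then $\sqrt2\,s^{3/2}V_2=(\frac{32}{27}V_2\epsilon^3)^{1/4}-O(\epsilon)$, and (\ref{ach}) gives the lower bound.

\subsection{Case (iii)}
\textit{The constant.} By (\ref{logloss}) and (\ref{flat}),
\begin{equation}\label{pos}
\Delta_{a^*}(q)\ge\ip{a^*-h_v}q=0\qquad\text{if }v\in\cE^*\text{ and }\supp q\subseteq\supp v.
\end{equation}
This applies to every point mass. Some point mass lies outside $\mathbb S$, because $X$ depends on $W$. Hence $L\ge0$.

Next, $\Delta_{a^*}(q)\le K\ell(q)$ for every $q$ anchored at some $v$. For $v\in\cC$, this is Lemma \ref{Lupper} with $\lambda=0$, and for $v\notin\cC$ it follows as in (\ref{far}). By Lemma \ref{Lanchor} and the convexity of $\Delta_{a^*}$, the inequality extends to all $q$. Hence $L<\infty$.

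\textit{Converse.} We have $\Delta_{a^*}\le L\ell$ on $\mathcal P(\mathcal W)$, so (\ref{gain}) gives $F_\epsilon\le F_0+L\epsilon$.

\textit{Achievability.} As in \cite[Theorem 8]{RG}, we add a rare output, denoted by $u_0$. Fix $q\notin\mathbb S$ and $\mu\in\cM$, and for small $s>0$ let
\[P(w,u_0)\triangleq sq(w),\qquad P(w,v)\triangleq\mu(v)v(w)\Big(1-s\frac{q(w)}{p(w)}\Big).\]
The $W$-marginal is $p$. If $\mu(v)>0$, the posterior given $U=v$ is $v+O(s)$ and has the same support as $v$. Thus the leakage is $s\ell(q)+O(s^2)$, and the gain is at least $s\Delta_{a^*}(q)$ by (\ref{gain}) and (\ref{pos}). It follows that $\liminf_{\epsilon\to0}(F_\epsilon-F_0)/\epsilon\ge\Delta_{a^*}(q)/\ell(q)$. Taking the supremum over $q$ completes the proof.
\end{proof}

The mappings above extend the LP solution of \cite[Theorem 1]{RG} to positive leakage. Define
\[\Lambda_\epsilon\triangleq\min\big\{\E h_U(W)\ \big|\ p_{U|W}\text{ with }\mathcal U=\cE,\ I(X;U)\le\epsilon\big\}.\]
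This is a convex program, since its objective is linear and $I(X;U)$ is convex in $p_{U|W}$.

\begin{theorem}\label{conv}
There is a constant $K$ such that, for all $\epsilon\ge0$,
\begin{equation}\label{sandwich}
H(Y)-\Lambda_\epsilon\le F_\epsilon\le H(Y)-\Lambda_\epsilon+K\epsilon .
\end{equation}
If (\ref{LP}) has a unique solution, then utility $F_\epsilon-O(\epsilon)$ is achieved with leakage at most $\epsilon$ and $|\mathcal U|\le\nul(\A)+1$. If also $W=Y$, each posterior of this mapping has at most $\rank(\A)$ non-zero entries.
\end{theorem}
\begin{proof}
The first inequality is (\ref{ach}). In cases (i) and (ii), the constructions above give $H(Y)-\E h_U(W)\ge F_\epsilon-O(\epsilon)$ for small $\epsilon$. The perfect privacy solution does the same in case (iii), at $\epsilon=0$, and whenever $\epsilon$ is bounded away from zero. This proves (\ref{sandwich}).

Now let $\cM=\{\mu\}$. Then $\mu$ is a basic solution, so $\cE^*=\supp\mu$ is linearly independent. The span of $\cE$ has dimension at most $\nul(\A)+1$. Apply Carath\'eodory's theorem for cones in its quotient by the span of $\cE^*$. This gives $\sum_v\kappa_vv=\sum_v\kappa'_vv$, where, outside $\cE^*$, the vector $\kappa'$ is non-negative and is supported on at most $\nul(\A)+1-|\cE^*|$ points of $\supp\kappa$.

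In both instances of (\ref{QP}), we have $\sum_v\mu(v)\gamma_v=e$, which forces $\ip zv=\gamma_v$ on $\cE^*$. The same equality holds on $\supp\kappa$. Hence (\ref{k1})--(\ref{k3}) remain true with $\kappa'$ in place of $\kappa$. Negative entries of $\kappa'$ on $\cE^*$ are harmless in (\ref{Ps}) for small $s$, because $\mu>0$ there. The constructions then use at most $\nul(\A)+1$ outputs.

Finally, if $W=Y$, then $h_v=-\log v$. The finiteness of $\E h_U(W)$ confines the posterior given $U=v$ to $\supp v$, which has at most $\rank(\A)$ elements.
\end{proof}

\section{Output perturbation model}\label{S-out}
Let $W=Y$. Then $a^*=-\log\omega$ and $\Delta_{a^*}(q)=D(q\|\omega)$, where
\[\omega(y)\triangleq\max_{v\in\cE^*}v(y).\]
Call $v\in\cE$ \textit{flat} if $v=\omega$ on $\supp v$.

\begin{corollary}\label{cout}
Case (i) holds if and only if some optimal extreme point is not flat, or $D(v\|\omega)>0$ for some $v\in\cE$. Otherwise, case (ii) holds if some non-flat $v\in\cE$ has $D(v\|\omega)=0$, and case (iii) holds if there is no such $v$. In case (iii),
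\begin{equation}\label{slope}
\lim_{\epsilon\to0}\frac{g_\epsilon-g_0}\epsilon=\sup_{q\notin\mathbb S}\frac{D(q\|\omega)}{D(\mathbf P_{X|Y}q\|p_X)}.
\end{equation}
\end{corollary}
\begin{proof}
The vector $a^*$ is feasible for (\ref{DLP}) if and only if $D(v\|\omega)\le0$ on $\cE$. It has $\ip{a^*}p=H_0$ if and only if every optimal extreme point is flat. For $v\in\cC$, the condition $\sigma_v=0$ means $v\le\omega$. Since $D(v\|\omega)=0$, this is equivalent to flatness.
\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 9]{RG} is that two posteriors of an optimal mapping give different positive masses to the same $y$. One of them is then not flat, so the square-root law holds. When $g_0=0$, we have $\omega=p_Y$, and (\ref{slope}) reduces to the formula of \cite{Calmon}.
\end{remark}

\begin{corollary}\label{cbin}
Let $\mathcal X=\{1,2\}$ and $d(y)\triangleq p_{X|Y}(1|y)-p_X(1)$. If $d$ takes only one positive value and only one negative value, case (iii) holds. Otherwise, case (i) holds.
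\end{corollary}
\begin{proof}
The extreme points are the point masses at the zeros of $d$ and, for each pair with $d(y)>0>d(y')$, the pmf $v$ on $\{y,y'\}$ with $v(y)/v(y')=|d(y')|/d(y)$. If $d$ takes one value of each sign, all of them are flat, and case (iii) holds.

Conversely, suppose that case (i) fails. For every pair, the log-sum inequality gives
\[0\ge D(v\|\omega)\ge-\log\big(\omega(y)+\omega(y')\big),\]
so $\omega(y)+\omega(y')\ge1$. Every symbol with $d\ne0$ belongs to an optimal pair, which is flat and so has sum exactly $1$. Therefore $\omega$ is constant on $\{d>0\}$ and on $\{d<0\}$, and the two constants add up to $1$. The log-sum inequality is then tight for every pair, so every pair is flat. Hence $|d(y')|/d(y)$ is the same for all pairs.
\end{proof}

\begin{example}
In \cite[Example 1]{RG}, $p_Y=(\frac12,\frac14,\frac18,\frac18)$ and $p_{X|Y}(1|\cdot)=(0.3,0.8,0.5,0.4)$, so $p_X(1)=0.4625$. Case (i) holds by Corollary \ref{cbin}. The unique LP solution puts weights $0.6980$, $0.1538$, $0.1481$ on
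\[v_1=(0.675,0.325,0,0),\quad v_2=(0.1875,0,0.8125,0),\quad v_3=(0,0.15625,0,0.84375).\]
Write $\lambda_{v_j}(x)=\theta_j(\mathbf 1_{\{x=1\}}-p_X(1))$. The constraint $z\le h_v+\A^T\lambda_v$ is tight on $\supp v$. Comparing these equalities at $y=1$ and at $y=2$ gives
\[\theta_2-\theta_1=\frac{\log3.6}{0.1625},\qquad\theta_1-\theta_3=\frac{\log2.08}{0.3375},\]
and a common shift of the $\theta_j$ is free. Thus $V_1=p_X(1)p_X(2)\operatorname{Var}_\mu(\theta)\approx2.352$. The gain is $C\sqrt\epsilon+O(\epsilon)$ nats, with $C\approx2.169$.
\end{example}

\begin{example}[All three exponents]\label{ex3}
Let $r=(\frac12,\frac14,\frac14)$, $\mathcal Y=\{1,2,3\}\times\{+,-\}$ and $0<\alpha\le\frac12$. With $\delta_i$ denoting the point mass at $i$, define
\begin{align*}
p_Y(i,+)&=\alpha r_i,&p_{X|Y}(\cdot|i,+)&=r+\tfrac{1-\alpha}2(\delta_i-r),\\
p_Y(i,-)&=(1-\alpha)r_i,&p_{X|Y}(\cdot|i,-)&=r-\tfrac\alpha2(\delta_i-r).
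\end{align*}
Then $p_X=r$, and a pmf $q$ lies in $\mathbb S$ if and only if the vector $\big((1-\alpha)q(i,+)-\alpha q(i,-)\big)_i$ is a multiple of $r$. There are five extreme points. For $i=1,2,3$, the point $v_i$ has masses $\alpha$ and $1-\alpha$ at $(i,+)$ and $(i,-)$. The points $v_+$ and $v_-$ are given by $v_\pm(i,\pm)=r_i$.

Since $H(v_i)\le\log2<\frac32\log2=H(v_\pm)$, the unique LP solution is $\mu(v_i)=r_i$, and $g_0=\frac32\log2$. The points $v_i$ are flat, with $\omega(i,+)=\alpha$ and $\omega(i,-)=1-\alpha$. Setting $\alpha_c\triangleq2^{-3/2}$, we find
\[D(v_+\|\omega)=\log\frac{\alpha_c}\alpha,\qquad D(v_-\|\omega)=\log\frac{\alpha_c}{1-\alpha}<0,\]
and $v_+$ is never flat. By Corollary \ref{cout}, case (i) holds for $\alpha<\alpha_c$, case (ii) for $\alpha=\alpha_c$, and case (iii) for $\alpha>\alpha_c$.

To find the constants, put $\xi_i\triangleq r_i\lambda_{v_i}(i)$. Both instances of (\ref{QP}) reduce to minimizing $\sum_i\xi_i^2/(1-r_i)$ subject to $\frac{1-\alpha}2\sum_i\xi_i\le-\tau$, the constraint from $v_-$ being inactive. The minimum is $2\tau^2/(1-\alpha)^2$. For $V_1$, we have $\tau=\log(\alpha_c/\alpha)$. For $V_2$, we have $\tau=\sigma_{v_+}^2=(\log2)^2/(1-\alpha_c)^2$, since (\ref{sigma}) forces $\frac{1-\alpha_c}2\lambda(i)=\log(r_i/\alpha_c)=\pm\frac12\log2$. Therefore,
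\[
g_\epsilon-g_0=\begin{cases}
\dfrac{2\log(\alpha_c/\alpha)}{1-\alpha}\,\epsilon^{1/2}+O(\epsilon),&\alpha<\alpha_c,\\[8pt]
\Big(\dfrac{64}{27}\Big)^{1/4}\dfrac{\log2}{(1-\alpha_c)^{3/2}}\,\epsilon^{3/4}+O(\epsilon),&\alpha=\alpha_c,\\[8pt]
L\epsilon+o(\epsilon),&\alpha>\alpha_c.
\end{cases}
\]
The optimal posteriors have disjoint supports, so the hypothesis of \cite[Theorem 9]{RG} fails for every $\alpha$. The slope is nevertheless infinite for $\alpha\le\alpha_c$.
\end{example}

\section{Full data observation model}\label{S-full}
Let $W=(X,Y)$, with $\mathcal W$ the support of the pair, and let $X$ and $Y$ be dependent. On $[0,I(X;Y)]$, the function $G_\epsilon$ is concave, is at most $H(Y|X)+\epsilon$, and ends at $H(Y)$ \cite[Remark 1]{RG23}. In this model, the exponent $\frac34$ does not occur.

\begin{theorem}\label{full}
If $G_0=H(Y|X)$, then $G_\epsilon=H(Y|X)+\epsilon$ for all $\epsilon\in[0,I(X;Y)]$. Otherwise, $V_1>0$ and $G_\epsilon=G_0+\sqrt{2V_1\epsilon}+O(\epsilon)$.
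\end{theorem}
\begin{proof}
The first claim follows from the three properties just recalled. For the second, by Theorem \ref{main}, it suffices to show that $a^*\in\cD$ implies $G_0=H(Y|X)$.

The polytope $\mathbb S$ is a product of scaled simplices. Its extreme points are $v_f(x,y)=r(x)\mathbf 1_{\{y=f(x)\}}$, where $f$ ranges over the functions with $(x,f(x))\in\mathcal W$ for all $x$. Let $p_f$ be the pmf of $f(X)$, and let $\omega(y)\triangleq\max_{v_f\in\cE^*}p_f(y)$. Then $a^*(x,y)=-\log\omega(y)$ and $\Delta_{a^*}(v_f)=D(p_f\|\omega)$.

Suppose that $a^*\in\cD$, and let $v_f\in\cE^*$. By (\ref{flat}), $p_f=\omega$ on the range of $f$. We claim that
\begin{equation}\label{fiber}
f^{-1}(y)=\{x\mid(x,y)\in\mathcal W\}\qquad\text{for every }y\text{ in the range of }f.
\end{equation}
If not, choose $x$ with $(x,y)\in\mathcal W$ and $f(x)\ne y$. Let $f'$ agree with $f$, except that $f'(x)=y$. The range of $f'$ is contained in that of $f$, and $p_{f'}\ne p_f$. Hence $\Delta_{a^*}(v_{f'})=D(p_{f'}\|p_f)>0$, which contradicts $a^*\in\cD$.

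Now let $U$ be generated by an LP solution. By (\ref{fiber}), the distribution of $X$ given $(Y,U)$ does not depend on $U$, so $X-Y-U$ is a Markov chain. Also, $I(X;U)=0$ and $H(Y|X,U)=0$. Thus $G_0=I(Y;U)=I(X,Y;U)=H(Y|X)$.
\end{proof}

\begin{remark}
The equality $G_0=H(Y|X)$ is called perfect representability in \cite{CST}. It is shown there that it requires the non-zero values of $p_{Y|X}(y|\cdot)$ to coincide for each $y$, and that deciding it is NP-complete. By Theorem \ref{full}, every dependent pair with full support obeys the square-root law, and it is NP-hard to decide whether the slope at the origin is finite.
\end{remark}

We close with a question on continuous alphabets. Let $G_0^M$ be the supremum of $I(Y;U)$ over mappings $p_{U|X,Y}$ with $|\mathcal U|\le M$ and $U$ independent of $X$. Conjecture 1 of \cite{RG} states that $G_0^M<\log M$ for a jointly Gaussian pair. We disprove it by adding a coupling step to the uniform quantizer in the proof of \cite[Theorem 2]{RG}.

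\begin{proposition}
Let $(X,Y)$ be jointly Gaussian with correlation coefficient $0<|\rho|<1$, and let $M\ge2$. Then $G_0^M=\log M$, and the supremum is not attained.
\end{proposition}
\begin{proof}
Let $Z_n\triangleq\lfloor nY\rfloor\bmod M$. Let $\tau_n$ be the total variation distance between the law of $Y$ given $X=x$ and its translate by $1/n$. It does not depend on $x$, and it tends to zero. Translating $Y$ by $1/n$ shifts $Z_n$ cyclically by one, so consecutive masses of $p_{Z_n|X}(\cdot|x)$ differ by at most $\tau_n$. This pmf is therefore within $M^2\tau_n$ of the uniform pmf in total variation.

Given $X=x$, generate $U$ from $Z_n$ by a maximal coupling with the uniform pmf. Then $U$ is uniform and independent of $X$, and $\Pr\{U\ne Z_n\}\le M^2\tau_n$. By Fano's inequality, $H(U|Y)\le H(U|Z_n)\to0$, so $I(Y;U)\to\log M$.

If some mapping attained $\log M$, its output would be a non-constant function of $Y$ that is independent of $X$. This is impossible, since $g_0=0$ for such a pair \cite[Theorem 2]{RG}.
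\end{proof}

\section{Conclusions}
For finite alphabets, the gain from a small leakage $\epsilon$ scales as $\epsilon^{1/2}$, $\epsilon^{3/4}$ or $\epsilon$, and the perfect privacy LP determines both the exponent and the leading constant. The exponent $\frac34$ occurs in the output perturbation model with ternary private data. It does not occur in that model with binary private data, or under full data observation. We have not determined the coefficient of $\epsilon$ in cases (i) and (ii), and our remainder bounds are not uniform in the joint distribution.

\appendices
\section{Proof of Lemma \ref{Lmult}}\label{app1}
Consider maximizing $\ip{a-h_v}q$ over the vectors $q\ge0$ with $\A q=r$ that vanish where $h_v=\infty$. This LP is feasible, as $q=v$ shows. Its value is at most $0$, since $\ip{a-h_v}q\le\Delta_a(q)\le0$ by (\ref{logloss}). By duality, there is a $\lambda$ with $a\le h_v+\A^T\lambda$ and $\ip\lambda r\le0$. Adding a non-negative constant to $\lambda$ centers it and preserves the first inequality.

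\section{Proof of Lemma \ref{Lanchor}}\label{app2}
Write $q$ as a convex combination of extreme points $q'$ of the polytope $\{q'\ge0\mid\A q'=\A q\}$. The support $J$ of such a $q'$ indexes linearly independent columns of $\A$. There are finitely many such sets, so it suffices to find a constant for each $J$.

Suppose that some $v\in\mathbb S$ is supported in $J$. Then $v\in\cE$, and by linear independence and Pinsker's inequality,
\[\|q'-v\|_1^2\le K\|\A q'-r\|_1^2\le2K\ell(q').\]
If there is no such $v$, then $\ell$ has a positive minimum over the pmfs supported in $J$, and any $v\in\cE$ will do.

\section{Proof of Lemma \ref{Lupper}}\label{app3}
Let $b$ be the smallest positive entry of $\B$. Put $k(y)\triangleq(\B v)(y)$ if this is positive, and $k(y)\triangleq e^{-2R/b}$ otherwise. Define
\[\tilde h_v(w)\triangleq-\sum_yp_{Y|W}(y|w)\log k(y).\]
Then $\tilde h_v=h_v$ where $h_v$ is finite, and $\tilde h_v\ge2R$ elsewhere. Hence $a\le\tilde h_v+\A^T\lambda$. Writing $\pi\triangleq\B q$ and using $\log u\le u-1$, we obtain
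\begin{equation}\label{quad}
\begin{aligned}
\ip{\tilde h_v}q-H(\B q)&=\sum_y\pi(y)\log\frac{\pi(y)}{k(y)}\le\sum_y\frac{\pi(y)^2}{k(y)}-1\\
&\le\sum_y\frac{\big(\pi(y)-(\B v)(y)\big)^2}{k(y)}\le K\|q-v\|_1^2 .
\end{aligned}
\end{equation}
Together with (\ref{anchor}), this gives $\Delta_a(q)\le\ip\lambda{\A q}+K\ell(q)$. By the variational formula for relative entropy,
\[\ip\lambda{\A q}\le\beta\ell(q)+\beta\log\E e^{\lambda(X)/\beta}.\]
The claim follows because $\lambda$ is centered and $e^u\le1+u+u^2/2+|u|^3$ for $|u|\le1$.

\section{Proof of Lemma \ref{Llabel}}\label{app4}
Take a mapping that achieves $F_\epsilon$, and split each posterior as in Lemma \ref{Lanchor}. The leakage is unchanged, and the utility does not decrease. Let $\hat Q\in\cE$ be the label of $Q$. By (\ref{anchor}) and the Cauchy--Schwarz inequality, $\E\|Q-\hat Q\|_1\le\sqrt{K_0\epsilon}$.

Since $\ip{\tilde h_v}v=H(\B v)$, inequality (\ref{quad}) with $R=1$ implies $H(\B v)\le H(\B q)+K\|q-v\|_1$. Moreover, $\E H(\B Q)\le H_0$, because $F_\epsilon\ge F_0$. Therefore,
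\[\Big\|\sum_v\nu(v)v-p\Big\|_1=O(\sqrt\epsilon),\qquad\sum_v\nu(v)H(\B v)\le H_0+O(\sqrt\epsilon).\]
Thus $\nu$ violates the linear constraints defining $\cM$ by $O(\sqrt\epsilon)$. By Hoffman's bound \cite{Hoffman}, the distance from a point to a fixed non-empty polyhedron is at most a constant times its largest constraint violation. This proves the lemma.

\section{Proof of Lemma \ref{LKKT}}\label{app5}
The feasible set of (\ref{QP}) projects onto a closed polyhedron in the variables $(\lambda_v)_{v\in\cE^*}$. The objective depends only on these variables. It is coercive in them, because some element of $\cM$ is positive on all of $\cE^*$. Hence a minimizer $(z,\lambda)$ exists.

The function $\sum_v\mu(v)\|\lambda_v\|^2$ is convex in $\lambda$ and linear in $\mu$, and $\cM$ is compact and convex. By the minimax theorem \cite{Sion}, there is a $\mu\in\cM$ for which $(z,\lambda)$ minimizes this function over the feasible set, with value $V$. The constraints are affine, so the KKT conditions hold for the Lagrangian
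\begin{multline*}
\frac12\sum_{v\in\cE^*}\mu(v)\|\lambda_v\|^2+t\big(e-\ip zp\big)+\sum_{v\in\cE}\kappa_v\big(\ip zv-\gamma_v\big)\\
+\sum_{v\in\cE^*}\Big(\theta_v\ip{\lambda_v}r+\ip{n_v}{z-c_v-\A^T\lambda_v}\Big),
\end{multline*}
where void constraints receive the multiplier zero.

Stationarity in $z$ is (\ref{k1}). Stationarity in $\lambda_v$ gives $\A n_v=r(\theta_v+\mu(v)\lambda_v)$. Summing over $x$ shows that $\theta_v=\|n_v\|_1$, which is (\ref{k2}). Finally, by complementary slackness, $\kappa_v=0$ unless $\ip zv=\gamma_v$, and the left-hand side of (\ref{k3}) equals
\[\Big\langle z,\sum_v(n_v+\kappa_vv)\Big\rangle-\sum_{v\in\cE^*}\ip{\lambda_v}{\A n_v}=te-\sum_{v\in\cE^*}\mu(v)\|\lambda_v\|^2=te-V.\]

\begin{thebibliography}{99}
\bibitem{Makhdoumi} A. Makhdoumi, S. Salamatian, N. Fawaz, and M. M\'edard, ``From the information bottleneck to the privacy funnel,'' in \emph{IEEE Inf. Theory Workshop}, 2014, pp. 501--505.
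\bibitem{Calmon} F. P. Calmon, A. Makhdoumi, and M. M\'edard, ``Fundamental limits of perfect privacy,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2015, pp. 1796--1800.
\bibitem{Asoodeh} S. Asoodeh, M. Diaz, F. Alajaji, and T. Linder, ``Information extraction under privacy constraints,'' \emph{Information}, vol. 7, no. 1, 2016.
\bibitem{RG} B. Rassouli and D. G\"und\"uz, ``On perfect privacy,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol. 2, no. 1, pp. 177--191, 2021. Statement numbers refer to the extended version, arXiv:1712.08500.
\bibitem{ZOS1} A. Zamani, T. J. Oechtering, and M. Skoglund, ``Data disclosure with non-zero leakage and non-invertible leakage matrix,'' arXiv:2107.07484.
\bibitem{ZOS2} A. Zamani, T. J. Oechtering, and M. Skoglund, ``On the privacy-utility trade-off with and without direct access to the private data,'' arXiv:2212.12475.
\bibitem{RG23} B. Rassouli and D. G\"und\"uz, ``Information-theoretic privacy-preserving schemes based on perfect privacy,'' arXiv:2301.11754.
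\bibitem{CST} S. E. Coban, Y. Y. Shkel, and E. Telatar, ``Structure and complexity of perfect functional representations,'' arXiv:2611.25094.
\bibitem{BV} R. Bruno and U. Vaccaro, ``The information bottleneck and the privacy funnel are NP-hard,'' arXiv:2610.22272.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Lam} H. Lam, ``Robust sensitivity analysis for stochastic systems,'' \emph{Math. Oper. Res.}, vol. 41, no. 4, pp. 1248--1275, 2016.
\bibitem{GT} A. J. Goldman and A. W. Tucker, ``Theory of linear programming,'' in \emph{Linear Inequalities and Related Systems}. Princeton University Press, 1956, pp. 53--97.
\bibitem{Hoffman} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol. 49, pp. 263--265, 1952.
\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol. 8, pp. 171--176, 1958.
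\end{thebibliography}
\end{document}
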